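\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Fitting effective potentials to ab initio structure by means of residual forces: Nearly optimal accuracy for large systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Structure matching with residual forces}
\institute{}

\abstract{
A scheme is presented that fits effective potentials to {\it ab initio} pair correlation functions without measuring these functions by histograms. They are obtained instead from the differences between the {\it ab initio} forces and those of a classical reference potential. For fluids with finite-range interactions and strong spatial mixing, we prove that the result is unbiased and that $n$ snapshots of volume $V$ give an error of order $\varepsilon(nV)^{-1/2}$, up to a term exponentially small in the box length. Here $\varepsilon$ is the force error of the reference, and the prefactor does not depend on $V$. In the worst case, every scheme that uses only positions has an error of at least order $\min[\varepsilon,(nV)^{-1/2}]$. No scheme that uses positions, energies and forces can improve on the new rate by a power of $nV$. The work is analytical, and no simulations are reported.}

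\begin{document}

\maketitle

\section{Introduction}

Large simulations of melts and glasses rely on effective potentials, and most of these are now adjusted to {\it ab initio} molecular dynamics data. Such data are expensive, whereas classical calculations are comparatively cheap. The quality of a fitting scheme is therefore set by the accuracy it extracts from a given number $n$ of {\it ab initio} snapshots of volume $V$.

In this Letter, we determine this accuracy for the liquid structure. Carr\'e, Horbach, Ispas and Kob (CHIK) found that force matching \cite{ercolessi} of a pair potential gives a poor structure for silica \cite{chik}. They fitted the partial pair correlation functions instead, and so improved on the BKS model \cite{bks}. Their scheme was later extended \cite{shik}. Related methods are inverse Monte Carlo \cite{imc}, iterative and direct Boltzmann inversion \cite{ibi,coquand} and relative entropy minimization \cite{shell}. In all of them the structural input comes from the sampled positions. It carries a thermal noise of order $(nV)^{-1/2}$, however good the available classical model already is. Machine-learned potentials, on the other hand, reach small force errors $\varepsilon$, also for silica \cite{erhard}. Their structure has in general a systematic error of first order in $\varepsilon$.

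Several ways of reducing these errors are known. Reweighting with energy differences removes the systematic error, but its cost grows exponentially with the volume \cite{ceriotti}. The zero-variance principle \cite{assaraf} underlies force estimators for $g(r)$ \cite{borgis,coles}, and mapped averaging exploits solvable reference systems \cite{schultz}. Closest to our approach is the work of Roussel and Stoltz \cite{roussel}. They obtain a control variate from the Poisson equation of a simplified dynamics and show, for a fixed system, that the variance is quadratic in the perturbation. To our knowledge, no such bound that is uniform in the volume has been proved with an interacting fluid as the reference. The difficulty is that the two Boltzmann distributions cease to overlap as $V$ grows.

Here, we prove that the two small factors can be multiplied: the structure is obtained without bias and with an error of order $\varepsilon(nV)^{-1/2}$. The {\it ab initio} model may contain many-body terms of any order, and neither $\varepsilon$ nor $\varepsilon^2V$ has to be small. We also prove that this rate is nearly optimal and cannot be reached from positions alone.

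\section{Model details and fitting methodology}

\subsection{Ab initio data}
We consider $\nu$ species in a periodic cube of volume $V=L^3$ at inverse temperature $\beta$. The {\it ab initio} energy is $U_*$. The reference $U_0$ is any classical potential chosen independently of the snapshots, {\it e.g.}\ an earlier fit. The corresponding averages are $\langle\cdot\rangle_*$ and $\langle\cdot\rangle_0$.

The data are independent equilibrium configurations $X_1,\dots,X_n$ of $U_*$, together with the residual forces $\delta F=F_*-F_0$ on all atoms. Quantities that involve only classical potentials are regarded as known.

\subsection{Fitting procedure}
Let $\Phi=(\Phi_1,\dots,\Phi_J)$ count the pairs of given species in a fixed set of distance bins, and let $m=\langle\Phi\rangle/V$. Particle numbers and bond angle histograms may be included. At given densities, the discretized CHIK cost function has the form
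\begin{equation}
\chi^2(\xi)=\|m(\xi)-\hat m\|^2 .
\label{cost}
\end{equation}
Here $\xi$ contains the parameters of the ansatz, the norm is a weighted Euclidean one, and $\hat m$ is the measured histogram. If $\hat\xi$ minimizes (\ref{cost}), two applications of the triangle inequality give
\begin{equation}
\|m(\hat\xi)-m_*\|\le\inf_\xi\|m(\xi)-m_*\|+2\|\hat m-m_*\| .
\label{fit}
\end{equation}
The first term is fixed by the ansatz. To reduce the second, we keep (\ref{cost}) but replace the histogram by
\begin{equation}
\hat m=\frac1V\Big[\langle\Phi\rangle_0+\frac1n\sum_{k=1}^nW(X_k)\Big],
\label{est}
\end{equation}
where $W$ is built from the residual forces such that
\begin{equation}
\langle W\rangle_*=\langle\Phi\rangle_*-\langle\Phi\rangle_0 .
\label{unb}
\end{equation}
It suffices to treat one component of $\Phi$ at a time.

For fixed particle numbers and smooth potentials, such a $W$ follows as in Ref.~\cite{roussel}. Let ${\cal L}=\nabla^2+\beta F_0\cdot\nabla$ act on all coordinates. Integration by parts gives $\langle\nabla^2\psi+\beta F_*\cdot\nabla\psi\rangle_*=0$, and hence
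\begin{equation}
\beta\langle\delta F\cdot\nabla\psi\rangle_*=-\langle{\cal L}\psi\rangle_* .
\label{stein}
\end{equation}
If $-{\cal L}\psi=\Phi-\langle\Phi\rangle_0$, then $W=\beta\,\delta F\cdot\nabla\psi$ satisfies (\ref{unb}). However, $\psi$ involves the slow diffusion modes of the whole box, and this argument does not control the dependence on $V$. We therefore construct different weights, which are local.

\subsection{Conditions on the potentials}
We use the grand canonical ensemble, with the same activities $z_\alpha$ for both models. A point $y$ specifies a position and a species, and $\int{\rm d}y$ includes the sum over species. A configuration $X$ has the weight $w(X)={\rm e}^{-\beta U(X)}\prod_{x\in X}z_{\alpha(x)}$ with respect to $\int{\rm d}X=\sum_k\frac1{k!}\int{\rm d}x_1\cdots{\rm d}x_k$. The insertion factor is
\begin{equation}
\lambda(y|X)=w(X\cup y)/w(X).
\end{equation}
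Relabelling the integration variables gives the Georgii-Nguyen-Zessin identity \cite{gnz},
\begin{equation}
\Big\langle\sum_{x\in X}h(x,X\setminus x)\Big\rangle
=\Big\langle\int h(y,X)\lambda(y|X)\,{\rm d}y\Big\rangle .
\label{gnz}
\end{equation}

As the unit of length we take an upper bound on the range of the interactions and of the bins. The box is divided into unit cells $i$, with distances $d(i,j)$ in the maximum norm. We write $N_B$ for the number of atoms in a region $B$. The observable has the form $\Phi=\sum_i\phi_i$, where $\phi_i$ depends on the cube $B_i$ of 27 cells around $i$ and $|\phi_i|\le(1+N_{B_i})^3$. Both models are assumed to satisfy three conditions.

(H1) {\it Finite range.} The factor $\lambda(y|X)$ is positive and continuously differentiable in the position of $y$. It depends only on the atoms at distance less than 1 from $y$, and equals $z_\alpha$ if there are none.

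(H2) {\it Local stability.} One has $\lambda\le\bar z$. For the reference, also $\lambda_0(y|X)\ge{\rm e}^{-K(1+N)}$, where $N$ counts the atoms within distance 1 of $y$.

(H3) {\it Strong spatial mixing.} Let $B$ be a cube of cells with side at most $L-2$, and $\Delta$ a set of cells in $B$. Condition on the atoms outside $B$. A change of these atoms in one cell $i$ changes the distribution in $\Delta$ by at most $C_0|\Delta|{\rm e}^{-\kappa d(i,\Delta)}$ in total variation.

Conditions (H1) and (H2) hold for smooth, bounded, non-negative pair potentials of finite range. Attractive parts are allowed if a term $\sum_xG(\tilde N_x)$ is added, where $\tilde N_x$ is a smooth coordination number that fully counts all interacting neighbours. It suffices that $G$ be smooth and non-decreasing, vanish up to an arbitrarily large threshold, and eventually have a constant slope exceeding the depth of the pair potential.

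Condition (H3) is a standard way of expressing a finite correlation length. It holds whenever
\begin{equation}
26\,(1-{\rm e}^{-\nu\bar z})<1 .
\label{dob}
\end{equation}
Indeed, a cell is empty with conditional probability at least ${\rm e}^{-\nu\bar z}$. The left-hand side of (\ref{dob}) thus bounds the total influence of its 26 neighbours, and Dobrushin's comparison theorem \cite{foellmer} gives exponential decay. For one species with a repulsive pair potential $u$, (H3) is known for $z\int(1-{\rm e}^{-\beta u})<{\rm e}$ \cite{michelen}. For a dense melt it is an assumption.

Below, $C$ and $c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $\nu,\bar z,K,C_0$ and $\kappa$.

\subsection{Construction of the weights}
For a function $h(y,X)$ we define
\begin{equation}
Dh(X)=\sum_{x\in X}h(x,X\setminus x)-\int h(y,X)\lambda_0(y|X)\,{\rm d}y .
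\end{equation}
This operator is familiar from Stein's method for Gibbs processes \cite{schuhmacher}. In three steps we solve $Dh=\Phi-\langle\Phi\rangle_0$ with a nearly local $h$. A fourth step turns $h$ into a weight for the forces. We write $\gamma_B$ for the reference average over the atoms in $B$, with all other atoms held fixed.

{\it Step 1: a single cube.} Suppose that $\gamma_Bs=0$ and $|s|\le A(1+N_B)^3$. We claim that $s=Dh$ almost everywhere, where $h$ vanishes for $y\notin B$ and
\begin{equation}
|h|\le C_BA(1+N_B)^3 .
\label{hb}
\end{equation}
The constant $C_B$ depends also on the size of $B$.

The argument is a martingale representation. Fix the atoms outside $B$, omit them from the notation, and order the points of $B$ by their first coordinate $t(y)$. Let $B_t$ be the part of $B$ beyond $t$. For a configuration $Y$ in $B\setminus B_t$ put
\begin{equation}
M_t(Y)=\int_{Z\subset B_t}s(Y\cup Z)\frac{w_0(Y\cup Z)}{w_0(Y)}\,{\rm d}Z .
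\end{equation}
Either $Z$ is empty or it has a first point $y$. Therefore
\begin{equation}
M_t(Y)=s(Y)+\int_{B_t}\lambda_0(y|Y)M_{t(y)}(Y\cup y)\,{\rm d}y .
\label{rec}
\end{equation}
Set $h(y,Y)=M_{t(y)}(Y\cup y)$ if $y\in B$ lies beyond all atoms of $Y$, and $h=0$ otherwise.

If $Y$ has a last atom $x$, the sum in $Dh$ equals $M_{t(x)}(Y)$, and (\ref{rec}) gives $Dh=s$. If $Y$ is empty, we take $t$ at the lower face of $B$. Then $M_t(\emptyset)$ is proportional to $\gamma_Bs=0$, and again $Dh=s$. By (H2), $|h|\le A\sum_k(\nu\bar z|B|)^k(2+N_B+k)^3/k!$, which implies (\ref{hb}). Note that $h$ depends only on $B$, on the cells adjacent to $B$, and on the cells that enter $s$.

{\it Step 2: a contraction.} This step adapts a standard argument for block dynamics \cite{dobrushin,martinelli}. Let $L$ be a multiple of an integer $b\ge4$, with $L\ge2b$. Remove every $b$-th layer of cells in each direction. There are $b^3$ offsets $\omega$ for this grid of walls. By (H1), the remaining cubes of side $b-1$ are independent when the walls are given. Let $T_\omega$ be the product of their commuting averages $\gamma_B$, and $T$ the mean of $T_\omega$ over $\omega$.

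For a bounded function $f$, let $o_i(f)$ be its largest change under a modification of cell $i$, and let $[f]=\sum_io_i(f)$. We claim that, for a suitable $b$,
\begin{equation}
[Tf]\le\tfrac12[f] .
\label{contr}
\end{equation}
The function $T_\omega f$ depends only on wall cells. A modification of a wall cell $i$ affects only the cubes adjacent to $i$. In each of these, (H3) allows us to couple the two distributions such that all cells with $d(i,j)>r$ agree, except with probability $q\le C_0b^3{\rm e}^{-\kappa r}$. Hence
\begin{equation}
o_i(T_\omega f)\le o_i(f)+\sum_j\big({\bf 1}_{d(i,j)\le r}+q\big)o_j(f),
\end{equation}
where $j$ runs over the cells of the adjacent cubes.

We sum over $i$ and average over $\omega$. A given cell lies within distance $r$ of a wall for at most a fraction $3(2r+1)/b$ of the offsets. At most $(2r+1)^3$ cells are within distance $r$ of it, and a cube has at most $(b+1)^3$ adjacent cells. Thus
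\begin{equation}
[Tf]\le\Big(\frac{3(2r+1)^4}{b}+C_0(b+1)^6{\rm e}^{-\kappa r}\Big)[f] .
\end{equation}
With $r=\lfloor b^{1/5}\rfloor$ and $b$ large, (\ref{contr}) follows. We fix such a $b$, which does not depend on $L$.

{\it Step 3: the whole box.} By (H2), the function $f_i=\gamma_{B_i}\phi_i$ is bounded by $C$. It depends on at most $5^3$ cells, so $[f_i]\le C$. The operator $T$ preserves $\langle\cdot\rangle_0$, and $\sup f-\inf f\le[f]$. By (\ref{contr}), $T^kf_i$ therefore tends uniformly to $\langle\phi_i\rangle_0$, and
\begin{equation}
\phi_i-\langle\phi_i\rangle_0=(1-\gamma_{B_i})\phi_i+\sum_{k\ge0}(1-T)T^kf_i .
\end{equation}
Step 1 applies to the first term. The function $g=T^kf_i$ depends on the cells within distance $2+bk$ of $i$. Let $\gamma_1,\gamma_2,\dots$ be the averages over those cubes of the grid $\omega$ that meet these cells. Then
\begin{equation}
(1-T_\omega)g=\sum_l(1-\gamma_l)\gamma_{l-1}\cdots\gamma_1g .
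\end{equation}
The $l$-th term is annihilated by $\gamma_l$ and bounded by $[g]\le C2^{-k}$, so Step 1 applies to it as well.

For given $i$, $k$ and $\omega$, a point $y$ lies in at most one of the cubes. Only $C(k+1)^3$ cells $i$ contribute at $y$. Summing over $i$ and averaging over $\omega$, we obtain
\begin{gather}
\Phi-\langle\Phi\rangle_0=Dh,\qquad h=\sum_{k\ge0}h_k,\label{rep}\\
|h_k(y,X)|\le C{\rm e}^{-ck}\big(1+N(y)\big)^3 .\label{hk}
\end{gather}
Here $N(y)$ counts the atoms within distance $2b$ of $y$. The function $h_k(y,\cdot)$ depends only on the atoms within distance $C(k+1)$ of $y$.

{\it Step 4: from insertions to forces.} The data do not contain {\it ab initio} insertion energies. These are known, however, at a cavity, {\it i.e.}\ a position with no atom at distance less than 1. They can be continued from there by integrating the force.

Let $e$ be a unit vector along a box axis. Let $\ell(y,X)$ be the smallest $t\ge0$ for which $y-te$ is a cavity of $X$, with $\ell=\infty$ if this closed line contains none. We define
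\begin{equation}
v(y,X)=-\frac1{\lambda_0(y|X)}\int_0^\ell(h\lambda_0)(y-te,X)\,{\rm d}t
\label{v}
\end{equation}
for $\ell<\infty$, and $v=0$ otherwise. The function to be used in (\ref{est}) is
\begin{equation}
W=\beta\sum_{x\in X}v(x,X\setminus x)\,e\cdot\delta F(x)+D(h{\bf 1}_{\ell=\infty}).
\label{W}
\end{equation}
Both $v$ and $h$ are determined by the reference potential alone. The last term accounts for the rare lines without a cavity.

\section{Results}

\subsection{Accuracy of the fit}
We measure the quality of the reference by its force error on equilibrium {\it ab initio} configurations,
\begin{equation}
\varepsilon^4=\frac1V\Big\langle\sum_{x\in X}|\beta\,\delta F(x)|^4\Big\rangle_* .
\label{eps}
\end{equation}
Our main result is the following.

{\it Assume (H1)--(H3) and $\varepsilon<\infty$, and let $L\ge2b$ be a multiple of $b$. Then the estimate defined by (\ref{est}) and (\ref{W}) is unbiased, and}
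\begin{equation}
\big\langle(\hat m-m_*)^2\big\rangle_*^{1/2}\le C\,\frac{\varepsilon+{\rm e}^{-cL}}{\sqrt{nV}} .
\label{main}
\end{equation}

By (\ref{fit}), the potential fitted to $\hat m$ is as close to the true structure as the best member of the ansatz, up to an error of the order (\ref{main}). This holds for any functional form, including the one used for the BKS and CHIK models. The exponential term is negligible once $L\ge C\ln(1/\varepsilon)$.

We first prove (\ref{unb}). The bounds of the next subsection show that all integrals converge absolutely. With $Q=\lambda_*/\lambda_0$, Eq.~(\ref{gnz}) gives
\begin{equation}
\langle D(h{\bf 1}_{\ell<\infty})\rangle_*
=\Big\langle\int_{\ell<\infty}h\lambda_0\,(Q-1)\,{\rm d}y\Big\rangle_* .
\label{ins}
\end{equation}
Fix $X$, a species, and a line parallel to $e$ that contains a cavity. At cavities we have $Q=1$ and $v=0$. The rest of the line consists of finitely many open intervals $I$, with $Q=1$ at both ends. Inside $I$, the derivatives along the line are $(\lambda_0v)'=-h\lambda_0$ and $Q'=Q\beta\,e\cdot\delta F$. An integration by parts yields
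\begin{equation}
\int_Ih\lambda_0\,(Q-1)=\beta\int_I\lambda_*\,v\;e\cdot\delta F .
\end{equation}
We insert this in (\ref{ins}) and use (\ref{gnz}) once more. The result is the mean of the first term of (\ref{W}). Adding the second term and using (\ref{rep}), we obtain (\ref{unb}).

\subsection{Statistical error}
Let $\|\cdot\|_p$ denote the $L^p$ norm in the {\it ab initio} ensemble. Condition (H2) has two consequences for a region of volume $A$. First, iteration of (\ref{gnz}) bounds the $k$-th factorial moment of its particle number by $(\nu\bar zA)^k$. Hence all exponential moments of $N(y)$ are bounded, uniformly in $y$ and $L$. Second, the region is empty with probability at least ${\rm e}^{-\nu\bar zA}$, whatever the atoms outside it.

If $\ell>t$ and $t\le L$, the $\lfloor t/2\rfloor$ disjoint open unit balls around $y,y-2e,\dots$ are all occupied. A finite $\ell$ is smaller than $L$. Therefore
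\begin{equation}
P(t<\ell<\infty)\le C{\rm e}^{-ct},\quad P(\ell=\infty)\le C{\rm e}^{-cL}.
\label{tail}
\end{equation}

Define a local weight $v_r$ by keeping only the $h_k$ with $k\le r$ in (\ref{v}), and by setting $v_r=0$ if $\ell>r$. By (H2),
\begin{align}
|v-v_r|\le{}&\bar z\,{\rm e}^{K(1+N(y))}\int_0^\infty\Big({\bf 1}_{\max(t,r)<\ell<\infty}|h|\nonumber\\
&+{\bf 1}_{t<\ell<\infty}\sum_{k>r}|h_k|\Big)\,{\rm d}t ,
\end{align}
where $h$ and $h_k$ are evaluated at $y-te$. The Minkowski and H\"older inequalities, with (\ref{hk}) and (\ref{tail}), give the first of the bounds
\begin{equation}
\|v-v_r\|_8\le C{\rm e}^{-cr},\qquad\|v\|_8\le C,
\label{loc}
\end{equation}
uniformly in $y$. The second follows from (\ref{v}) in the same way.

For any weight $u(y,X)$, let $S_i[u]$ be the sum of $\beta\,u(x,X\setminus x)\,e\cdot\delta F(x)$ over the $N_i$ atoms in cell $i$. Put $\varepsilon_i^4=\langle\sum_{x\in i}|\beta\,\delta F|^4\rangle_*$. We have
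\begin{equation}
|S_i[u]|\le\Big(\sum_{x\in i}|\beta\,\delta F|^4\Big)^{1/4}\sum_{x\in i}|u| .
\end{equation}
Moreover, $(\sum|u|)^4\le N_i^3\sum u^4$, and so (\ref{gnz}) gives
\begin{equation}
\Big\|\sum_{x\in i}|u|\Big\|_4^4\le\bar z\int_i\big\langle(N_i+1)^3u(y,X)^4\big\rangle_*{\rm d}y .
\label{four}
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
\|S_i[u]\|_2\le C\varepsilon_i\sup_y\|u(y,\cdot)\|_8 .
\label{cell}
\end{equation}

Next we show that
\begin{equation}
|{\rm Cov}(S_i[v],S_j[v])|\le C\varepsilon_i\varepsilon_j{\rm e}^{-cd},\quad d=d(i,j).
\label{cov}
\end{equation}
For $d$ below any fixed constant, this follows from (\ref{loc}) and (\ref{cell}). For larger $d$, choose $r\ge cd$ such that $S_i[v_r]$ depends only on the cells within distance $d/4$ of $i$, and likewise for $j$. By (\ref{loc}) and (\ref{cell}), replacing $v$ by $v_r$ changes the covariance by at most the right-hand side of (\ref{cov}).

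Let $B$ consist of the cells within distance $d/2$ of $i$. Then $S_j[v_r]$ depends only on the exterior of $B$. We apply (H3) to each of the $O(d^2)$ cells adjacent to $B$. It follows that conditioning on the exterior changes the distribution of $S_i[v_r]$ by at most $\varphi=Cd^5{\rm e}^{-\kappa d/4}$ in total variation. In this situation, Ibragimov's inequality \cite{ibragimov} states that $|{\rm Cov}(f,g)|\le2\varphi^{1/2}\|f\|_2\|g\|_2$. This proves (\ref{cov}).

We sum (\ref{cov}) over $i$ and $j$, using $2\varepsilon_i\varepsilon_j\le\varepsilon_i^2+\varepsilon_j^2$:
\begin{equation}
{\rm Var}\sum_iS_i[v]\le C\sum_i\varepsilon_i^2\le C\Big(V\sum_i\varepsilon_i^4\Big)^{1/2}=CV\varepsilon^2 .
\end{equation}
By (\ref{hk}), (\ref{tail}) and (\ref{four}), each cell contributes at most $C{\rm e}^{-cL}$ to the $L^2$ norm of the last term of (\ref{W}). The number of cells is absorbed by reducing $c$. Thus ${\rm Var}\,W\le CV(\varepsilon+{\rm e}^{-cL})^2$, and (\ref{main}) is proved.

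Two further bounds follow directly. By (\ref{unb}) and (\ref{cell}), the uncorrected reference has an error $|m_0-m_*|\le C(\varepsilon+{\rm e}^{-cL})$. By Minkowski's inequality, (\ref{main}) with $n=1$ holds for an average over any equilibrium trajectory, however strongly correlated it is.

\subsection{Comparison with other schemes}
Every fitted potential provides an estimate of $m_*$, so a lower bound for all estimates applies to all fitting schemes. We take as the reference an ideal mixture of two species, called Si and O, at a sufficiently small activity $z$. The observable $\Phi$ counts the Si--O pairs in a fixed bin within $0<r<1/8$.

{\it Let $0<\varepsilon\le1$ and $\eta>0$. Consider all models that satisfy (H1)--(H3) with suitable fixed constants and have a force error of at most $\varepsilon$. For every estimate based on the positions, energies and forces of $n$ snapshots, one of these models gives a root-mean-square error of at least}
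\begin{equation}
c\,\varepsilon\,(nV)^{-1/2-\eta} .
\label{low1}
\end{equation}
{\it If only the positions are used, the bound becomes}
\begin{equation}
c\,\min[\varepsilon,(nV)^{-1/2}] .
\label{low2}
\end{equation}
In this subsection the constants may depend on $z$, $\eta$ and the bin. The bounds are collected in Table~\ref{tab}.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|}\hline
Scheme & Error in $m$\\ \hline\hline
Reference potential alone & order $\varepsilon$\\
Any scheme, positions only & $\ge c\min[\varepsilon,(nV)^{-1/2}]$\\
Present scheme & $\le C\varepsilon(nV)^{-1/2}$\\
Any scheme, all data & $\ge c\,\varepsilon(nV)^{-1/2-\eta}$\\ \hline
\end{tabular}
\caption{Worst-case errors of the structure for $L\ge C\ln(1/\varepsilon)$. The second line includes the CHIK scheme.\label{tab}}
\end{center}
\end{table}

The proof uses Bakhvalov's method of bumps with random signs \cite{bakhvalov}. We place the bumps in the coordination shell of Si, in such a way that the partition function is unchanged.

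Fix an integer $p\ge\max(2,1/\eta)$ and describe Si--O distances by $t=4\pi r^3/3$. Choose disjoint closed $t$-intervals $I_0,\dots,I_p$ of equal length within $0<r<1/7$, with $I_0$ inside the bin and the others outside. Divide $I_0\times I_2\times\dots\times I_p$ into $M$ cubes of side $\tau\propto M^{-1/p}$. Let $\theta_k$ be a fixed smooth bump with values in $[0,1]$, rescaled to the interior of cube $k$. Let $\bar\theta_k$ be its translate to $I_1\times I_2\times\dots\times I_p$. For signs $\sigma_k=\pm1$ and a small amplitude $a$, put
\begin{equation}
\Theta=a\tau\sum_{k=1}^M\sigma_k(\theta_k-\bar\theta_k).
\end{equation}

To each Si atom $x$ we assign
\begin{equation}
f_x=\sum\Theta(t_1,\dots,t_p)\prod\zeta_{\rm O}(r)\prod\zeta_{\rm Si}(r).
\end{equation}
The sum runs over ordered $p$-tuples of distinct O atoms. The products run over the remaining O atoms and over the other Si atoms, and all distances are measured from $x$. The smooth function $\zeta_{\rm O}$ rises from 0 for $r\le1/7$ to 1 for $r\ge1/6$. Similarly, $\zeta_{\rm Si}$ rises from 0 for $r\le1/3$ to 1 for $r\ge1/2$. At most one tuple contributes, and only if $x$ has exactly $p$ oxygen neighbours within $1/7$. The models are
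\begin{equation}
{\rm e}^{-\beta U_\sigma}=\prod_{x\in{\rm Si}}(1+f_x).
\label{model}
\end{equation}

These interactions are smooth, depend only on distances, and satisfy (H1). Atoms with $f_x\ne0$ are more than $1/3$ apart. An insertion therefore changes a bounded number of factors, each of which lies in $[1/2,3/2]$. Hence $\lambda\le Cz$ with an absolute constant $C$, and (\ref{dob}) holds for small $z$. The gradient of $\Theta$ is bounded by $Ca$ for all $M$. Thus $|\beta\,\delta F(x)|\le Ca(1+N(x))$, and the force error is at most $\varepsilon$ if $a\le c\varepsilon$.

Now fix the Si positions. If the product of the $\zeta_{\rm Si}$ for $x$ is non-zero, the ball of radius $1/6$ around $x$ is disjoint from the corresponding balls of all other Si atoms. The ideal-gas average over the O atoms therefore factorizes. By (\ref{gnz}), the mean of $f_x$ is proportional to $\int\Theta\,{\rm d}^pt=0$. Consequently, the partition function is that of the ideal gas, and the Si atoms remain ideally distributed.

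The number of O atoms in the bin around $x$ is 1 if a bump $\theta_k$ contributes to $f_x$, and 0 if a bump $\bar\theta_k$ does. The same factorization thus gives
\begin{equation}
m_\sigma=m_0+c_1a\tau^{p+1}\sum_k\sigma_k,
\label{shift}
\end{equation}
with $c_1>0$ independent of $a$, $M$ and $L$.

Let the signs be independent and uniform. Call $k$ visited if some Si atom in the data has exactly $p$ oxygen neighbours within $1/7$, with distances in cube $k$ or its translate. Each Si atom visits at most one index, so on average at most $znV$ indices are visited. The probability of the positions, the energies and the forces all depend only on the visited signs. Given the data and these signs, the other signs are still independent and uniform. By (\ref{shift}), the mean squared error of any estimate, averaged over $\sigma$, is at least
\begin{equation}
c_1^2a^2\tau^{2p+2}(M-znV).
\end{equation}
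We take for $M$ the smallest $p$-th power of an integer that exceeds $2znV$, and $a=c\varepsilon$. The bound is then at least $c\varepsilon^2(nV)^{-1-2/p}$, which proves (\ref{low1}).

For (\ref{low2}), take $M=1$ and $\sigma_1=1$, and compare this model with the reference itself. The relative entropy of the positions in $n$ snapshots is
\begin{equation}
n\Big\langle\sum_x\ln(1+f_x)\Big\rangle_\sigma
\le n\Big\langle\sum_xf_x^2\Big\rangle_0\le Ca^2nV .
\end{equation}
Here we used $\ln(1+f)\le f$ and the factorization. For $a=c\min[\varepsilon,(nV)^{-1/2}]$, Pinsker's inequality bounds the total variation distance of the two samples by $1/2$. Their values of $m$ differ by $ca$, according to (\ref{shift}). Any estimate therefore misses one of the two values by $ca/2$ with probability at least $1/4$. This is Le Cam's two-point argument \cite{tsybakov}, and it proves (\ref{low2}).

\subsection{Force matching}
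It is known that force matching and structure matching optimize different functionals \cite{rudzinski}. Equation (\ref{stein}) shows how large the difference can be, for fixed particle numbers and a smooth linear ansatz $U_0+\sum_k\xi_k\Phi_k$. With unlimited data, $U_0$ minimizes the force error if $\langle\delta F\cdot\nabla\Phi_k\rangle_*=0$ for all $k$, {\it i.e.}\ if all $\langle{\cal L}\Phi_k\rangle_*$ vanish.

Suppose that $\Phi_1$ is not in the span of 1 and the ${\cal L}\Phi_k$. Let $f$ be its component orthogonal to this span with respect to $\langle\cdot\rangle_0$. For small $a$, take ${\rm e}^{-\beta U_*}=(1+af){\rm e}^{-\beta U_0}$. Then all $\langle{\cal L}\Phi_k\rangle_*$ vanish, but
\begin{equation}
\langle\Phi_1\rangle_*-\langle\Phi_1\rangle_0=a\langle f^2\rangle_0 .
\end{equation}
The force-matched structure thus has an error of first order in the residual, which no amount of data removes. By (\ref{unb}), the same residual forces determine this error exactly if they are suitably weighted.

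\section{Conclusions}
We have shown that the statistical error of structure matching can be reduced from order $(nV)^{-1/2}$ to order $\varepsilon(nV)^{-1/2}$, with no bias and with a prefactor independent of the volume. The amount $nV$ of {\it ab initio} data needed for a given accuracy is thereby multiplied by a factor of order $\varepsilon^2$. The exponent $1/2$ cannot be improved in general, even by training a more flexible potential on the same snapshots.

These are statements about the fitting scheme, and they do not provide a new parameter set for silica. The bound (\ref{main}) requires known chemical potentials, finite-range interactions, a reference with bounded cores, and the mixing condition (H3), which has not been proved for a silica melt. Its constant is very large at high density, where cavities are rare, and we have not bounded the classical cost of evaluating the weights. For ordinary canonical trajectories, the weight $\nabla\psi$ of Eq.~(\ref{stein}) is unbiased at every density and temperature and needs no chemical potential. Whether it also obeys (\ref{main}), and how large the gain is for oxide melts, remains to be determined.

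\begin{thebibliography}{99}
\bibitem{ercolessi} Ercolessi F. and Adams J. B., Europhys. Lett. {\bf 26} (1994) 583.
\bibitem{chik} Carr\'e A., Horbach J., Ispas S. and Kob W., EPL {\bf 82} (2008) 17001.
\bibitem{bks} van Beest B. W. H., Kramer G. J. and van Santen R. A., Phys. Rev. Lett. {\bf 64} (1990) 1955.
\bibitem{shik} Sundararaman S., Huang L., Ispas S. and Kob W., J. Chem. Phys. {\bf 148} (2018) 194504.
\bibitem{imc} Lyubartsev A. P. and Laaksonen A., Phys. Rev. E {\bf 52} (1995) 3730.
\bibitem{ibi} Reith D., P\"utz M. and M\"uller-Plathe F., J. Comput. Chem. {\bf 24} (2003) 1624.
\bibitem{coquand} Coquand O., Paolino D. and Berthier L., arXiv:2603.12081 (2026).
\bibitem{shell} Shell M. S., J. Chem. Phys. {\bf 129} (2008) 144108.
\bibitem{erhard} Erhard L. C., Rohrer J., Albe K. and Deringer V. L., npj Comput. Mater. {\bf 8} (2022) 90.
\bibitem{ceriotti} Ceriotti M., Brain G. A. R., Riordan O. and Manolopoulos D. E., Proc. R. Soc. A {\bf 468} (2012) 2.
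\bibitem{assaraf} Assaraf R. and Caffarel M., Phys. Rev. Lett. {\bf 83} (1999) 4682.
\bibitem{borgis} Borgis D., Assaraf R., Rotenberg B. and Vuilleumier R., Mol. Phys. {\bf 111} (2013) 3486.
\bibitem{coles} Coles S. W., Mangaud E., Frenkel D. and Rotenberg B., J. Chem. Phys. {\bf 154} (2021) 191101.
\bibitem{schultz} Schultz A. J., Moustafa S. G., Lin W., Weinstein S. J. and Kofke D. A., J. Chem. Theory Comput. {\bf 12} (2016) 1491.
\bibitem{roussel} Roussel J. and Stoltz G., Multiscale Model. Simul. {\bf 17} (2019) 552; arXiv:1712.08022.
\bibitem{gnz} Nguyen X. X. and Zessin H., Math. Nachr. {\bf 88} (1979) 105.
\bibitem{foellmer} F\"ollmer H., J. Funct. Anal. {\bf 46} (1982) 387.
\bibitem{michelen} Michelen M. and Perkins W., J. Stat. Phys. {\bf 189} (2022) 9; arXiv:2202.08753.
\bibitem{schuhmacher} Schuhmacher D. and Stucki K., Ann. Probab. {\bf 42} (2014) 1911.
\bibitem{dobrushin} Dobrushin R. L. and Shlosman S. B., in {\it Statistical Physics and Dynamical Systems} (Birkh\"auser, Boston) 1985, p.~347.
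\bibitem{martinelli} Martinelli F., in {\it Lecture Notes in Mathematics}, Vol.~1717 (Springer, Berlin) 1999, p.~93.
\bibitem{ibragimov} Ibragimov I. A., Theory Probab. Appl. {\bf 7} (1962) 349.
\bibitem{bakhvalov} Bakhvalov N. S., J. Complexity {\bf 31} (2015) 502 (Russian original 1959).
\bibitem{tsybakov} Tsybakov A. B., {\it Introduction to Nonparametric Estimation} (Springer, New York) 2009.
\bibitem{rudzinski} Rudzinski J. F. and Noid W. G., J. Chem. Phys. {\bf 135} (2011) 214101.
\end{thebibliography}

\end{document}
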